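# Keep the Narrowest Gap: A Short Proof of Geodesic-Preserving Polygon Simplification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichholzer, Hackl, Korman, Pilz and Vogtenhuber proved that a polygon with $r>0$ reflex vertices can be enlarged, in linear time, to a polygon with $O(r)$ vertices, the same reflex vertices and the same number of holes. Their proof uses convex hulls, shortest-path trees and pointed pseudo-triangulations. We give a proof that needs none of these. Cut the boundary into graphs of convex and concave functions. Keep the end edges of each graph, and the edges at which two facing graphs are vertically closest. Extend the kept edges. No collision occurs, because a local minimum of a convex function is a global minimum.

## 1. Introduction

A *polygon* is a closed region bounded by pairwise disjoint simple closed polygonal curves: one outer curve and one curve for each hole. It is given by the cyclic vertex lists of these curves. A vertex is *reflex* if its interior angle exceeds $\pi$, and *convex* if that angle is less than $\pi$. A polygon $P'$ *subsumes* $P$ if $P\subseteq P'$ and the two have the same reflex vertices. Running times are deterministic and refer to the real RAM.

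**Theorem** (Aichholzer et al. [1, Theorem 1]). *Let $P$ be a polygon, possibly with holes, with $n$ vertices, of which $r>0$ are reflex. There is a polygon $P'$ with $O(r)$ vertices that subsumes $P$ and has the same number of holes. It can be computed in $O(n)$ time.*

### Previous work

The proof in [1] is the simplest one I know of. It computes the convex hull of $P$ and triangulates each pocket between $P$ and the hull. The shortest-path-tree algorithm of [7] converts these triangulations into pointed pseudo-triangulations. A lemma on angle bisectors shows that edges can be extended safely inside a pseudo-triangle. The size bound follows from the number of diagonals in a pointed pseudo-triangulation and a charging argument. Chains on the hull, and then holes, are treated as further cases.

The authors of [1] note that a minimum-link method of Guibas et al. [8] could be adapted for the construction, but this presupposes the $O(r)$ bound. Bahoo et al. [2] proved that minimizing the size of $P'$ is NP-hard when holes are allowed. Edelsbrunner, Robison and Shen [4] solved the related problem of covering disjoint convex sets by non-overlapping polygons with few sides. Pocchiola and Vegter [9] compute such covers, again by pseudo-triangulations.

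### What is new

The contribution is a simpler proof of the full theorem.

- **Existence is proved from first principles.** The ingredients are the angle sum of a polygon and elementary facts about convex functions of one variable.
- **One rule treats the whole boundary.** The rule and its correctness proof have no separate cases for pockets, hull chains or holes.
- **The time bound needs only one cited algorithm.** This is Chazelle's decomposition of a simple polygon into trapezoids [3]. It is linear-time equivalent to triangulation [5], which [1] also needs. Here it only reports which edge lies directly above which. An ordinary plane sweep in its place gives $O(n+r\log r)$ time.

Simplifying a convex chain by extending some of its edges is the operation used in [1]. Bahoo et al. [2] apply it within vertical slabs for $x$-monotone polygons, where no two chains face each other across the exterior. Cutting a boundary into monotone chains is classical; see, for example, [6]. The new step is the rule that selects the edges, together with the lemma in Step 3.

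## 2. Proof of the theorem

Delete all vertices with angle $\pi$. We may assume that no edge is vertical. To arrange this, apply the shear $(x,y)\mapsto(x+\lambda y,y)$ with $\lambda>|\Delta x/\Delta y|$ for every non-horizontal edge, and undo it at the end. This takes linear time and preserves containment and reflex vertices. No other general-position assumption is needed.

### Step 1. Floors and ceilings

Call a vertex *extreme* if both of its neighbours lie to its left, or both lie to its right. **Mark** every vertex that is reflex or extreme, and let $s$ be the number of marked vertices. We claim that
$$s\le 2r+2 .$$

Walk along each boundary curve with $P$ on the left. The direction of travel turns counterclockwise at convex vertices and clockwise at reflex ones. It passes through a vertical direction exactly at the extreme vertices. The total turn is $2\pi$ on the outer curve and $-2\pi$ on each hole. So if there are $h$ holes,
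$$\#\{\text{convex extreme vertices}\}-\#\{\text{reflex extreme vertices}\}=2-2h .$$
Thus at most $r+2$ convex vertices are marked, which proves the claim.

The marked vertices cut the boundary $\partial P$ into $s$ *arcs*. An arc has no extreme vertex in its interior, so it is the graph of a piecewise linear function. It has no reflex vertex in its interior either. Seen from outside $P$, it is therefore one of two kinds:

- a *floor* $f$, which has $P$ immediately below it and is concave;
- a *ceiling* $g$, which has $P$ immediately above it and is convex.

### Step 2. Corridors

A floor $f$ *faces* a ceiling $g$ at $x$ if $f(x)<g(x)$ and the open vertical segment between them at $x$ misses $P$. A *corridor* is a triple $(f,g,[a,b])$ in which $(a,b)$ is a maximal nonempty open interval where $f$ faces $g$. Its *sides* are the closed vertical segments, possibly single points, that join $f$ to $g$ at $a$ and at $b$.

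Each side contains a marked vertex. Indeed, arcs meet only at their endpoints. So a vertical segment between $f$ and $g$ can slide until one of them ends, or until it touches another part of $\partial P$. Such a first contact is an extreme vertex.

A vertex $v$ lies on the left side of at most two corridors. This is because two consecutive such corridors are separated by two edges leaving $v$: one on the ceiling of the lower corridor and one on the floor of the upper. Hence **there are at most $2s$ corridors.**

### Step 3. The construction

> Keep the first and last edge of every arc.
>
> In every corridor $(f,g,[a,b])$, choose a point $c\in[a,b]$ that minimizes $g-f$. Keep the edges of $f$ and $g$ that meet the line $x=c$. There are at most four.
>
> Replace each floor $f$ by the minimum $F$ of the lines through all its kept edges. Replace each ceiling $g$ by the maximum $G$ of the lines through all its kept edges. The domains stay the same.

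A concave function lies on or below the line through each of its edges. So $F$ is concave, $F\ge f$, and $F=f$ along every kept edge. Likewise $G$ is convex, $G\le g$, and $G=g$ along every kept edge. In particular, the arcs are unchanged near their endpoints. The total number of edges of the new arcs is at most
$$2s+4\cdot 2s\le 20r+20 .$$

**Lemma.** *Let $(f,g,[a,b])$ be a corridor. If $x\in[a,b]$ and $f(x)<g(x)$, then $F(x)<G(x)$.*

*Proof.* The function $D=G-F$ is convex on $[a,b]$ and agrees with $g-f$ near $c$. This settles the case $x=c$. It also shows that $c$ is a local minimum of $D$ on $[a,b]$, and that $D>0$ at all other points of $[a,b]$ close enough to $c$. A convex function does not decrease as one moves away from a local minimum. Hence $D>0$ on $[a,b]\setminus\{c\}$. ∎

### Step 4. The new arcs bound a subsuming polygon

Move each point of $\partial P$ vertically onto its new arc. Floors move weakly up, ceilings move weakly down, and marked vertices stay fixed. This map is continuous.

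*The map strictly preserves the order of the boundary points on every vertical line.* To see this, let $p$ and $q$ be consecutive boundary points on such a line, with $p$ below $q$.

- Suppose the segment $pq$ lies in $P$. Then $p$ is marked or lies on a ceiling, so it does not move up. Similarly, $q$ does not move down.
- Otherwise the open segment $pq$ misses $P$. If both ends are marked, neither moves. If one end is unmarked, its arc continues to both the left and the right. The segment can then slide slightly towards a side on which the other end has an edge. So $pq$ is a cross-section of a corridor, possibly one of its sides, and the Lemma applies.

In particular, the map is injective, so the new closed curves are simple and pairwise disjoint. Whether one curve encloses another is decided by the parity of the crossings along a generic vertical ray, and this parity is unchanged. The new curves therefore bound a polygon $P'$ with the same number of holes.

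A vertical line that avoids the marked vertices meets $P$ in intervals, each running from a ceiling up to a floor. Since the order is preserved, the line meets $P'$ in the same intervals, each weakly extended at both ends. Taking closures gives $P\subseteq P'$.

This also shows that $P'$ lies immediately below each $F$ and immediately above each $G$. As $F$ is concave and $G$ is convex, no vertex in the interior of a new arc is reflex. The angles at the marked vertices are unchanged, and every reflex vertex of $P$ is marked. Thus $P'$ subsumes $P$ and has at most $20r+20=O(r)$ vertices.

### Step 5. Running time

We use the following published result.

**Fact** (Chazelle [3]; see also [5]). *Cut a simple polygon with $m$ vertices into trapezoids and triangles by drawing, from each vertex, the maximal upward and downward vertical segments through its interior. This subdivision can be computed in $O(m)$ time.*

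Apply the Fact to each hole. For the outside of the outer curve, enclose $P$ in a large axis-parallel box. Join a leftmost vertex to the left side of the box, and a rightmost vertex to the right side, by horizontal segments. This produces two simple polygons and cuts no corridor. Apply the Fact to both. The total time is $O(n)$.

Now walk along each floor and list the trapezoids standing on it, counting triangles as trapezoids. Its corridors are the maximal runs of consecutive trapezoids whose tops lie on the same ceiling. The function $g-f$ is linear over each trapezoid, so $c$ can be taken at the shortest vertical side in the run, possibly one of length zero. One scan therefore finds all kept edges.

Finally, the slopes along an arc are strictly monotone. The new arc is obtained by intersecting the lines of consecutive kept edges. This step and the marking take $O(n)$ time, which completes the proof. ∎

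## 3. Remarks

The theorem does not depend on these remarks.

**Without Chazelle's algorithm.** The corridors can be found by a standard plane sweep that stops only at the $s$ marked vertices, as in [6]. Store the arcs that meet the sweep line in a balanced search tree. Give each arc a pointer to its current edge, and advance the pointer whenever a comparison needs the height of that arc. Pointers only move right, so the sweep takes $O(n+s\log s)$ time.

The corridors along any one arc have non-overlapping $x$-ranges and are found from left to right. Scanning the floor and ceiling of each corridor together therefore finds all the points $c$ in $O(n)$ further time. The total is $O(n+r\log r)$, which is already linear when $r=O(n/\log n)$.

**The constant.** The count in Step 3 was chosen for brevity. The explicit count in [1] is $7r+2$ vertices. When the vertices of $P$ have distinct $x$-coordinates, as they do after a generic shear, our construction gives at most $7r+4$.

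To see this, let $t$ be the number of reflex extreme vertices, and count the sides of corridors.

- The leftmost and rightmost vertices of $P$ lie on no side. There are at most $t$ other convex extreme vertices, and each lies on at most three sides.
- Each of the $r-t$ reflex non-extreme vertices lies on at most two sides.
- Each reflex extreme vertex lies on exactly one side, which has length zero.

So there are at most $\tfrac12\bigl(3t+2(r-t)+t\bigr)=r+t$ corridors. The $t$ sides of length zero belong to distinct corridors, since a convex function that is positive on $(a,b)$ cannot vanish at both ends. In those corridors $c$ is at the side of length zero, whose two edges are kept anyway. Each of the at most $r$ other corridors adds at most three edges, because the line $x=c$ contains at most one vertex. The total is at most $2s+3r\le 7r+4$.

**Coordinates.** As in [1], every edge of $P'$ contains an edge of $P$. Each output vertex is thus the intersection of the lines of two input edges, so rational input gives rational output.
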